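\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\X}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ini}{\operatorname{in}}

\begin{document}

\parskip 4pt

\title[Singular fibers of a.c.i.\ systems]
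{Singular fibers of algebraic completely integrable systems
and their rational solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37J35, 14H70, 14L30}
\keywords{Integrable systems; Commutative algebraic groups; Rational solutions}

\begin{abstract}
We show that every fiber of an algebraic completely integrable system is a disjoint union of affine parts of commutative algebraic groups, on which the flows are linear. This settles a conjecture of Adler, van Moerbeke and Vanhaecke; an example shows that infinitely many groups may be needed. A fiber of the expected dimension is an open subset of a variety on which one group acts, and the pieces are cut out by the orbits. If the zero-fiber of a weight homogeneous system has the expected dimension, this group is additive and all solutions on that fiber are rational. The description of the zero-fiber of the Mumford system by Inoue, Vanhaecke and Yamazaki thus extends to systems for which no spectral curve is given.
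\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%

A complex integrable system on an affine variety is called algebraic completely integrable (a.c.i.) if the generic fiber of its momentum map is an affine part of an Abelian variety, on which the integrable vector fields are translation invariant \cite{avm}. The generic solution of such a system is given by Abelian functions. The definition says nothing about the other fibers, which may be singular, reducible or of excess dimension. A priori, the solutions on them need not even be single-valued.

Adler, van Moerbeke and Vanhaecke conjectured that each special fiber consists of affine parts of one or several algebraic groups, determined by the integrable flows. (We take this conjecture \cite[p.\ 155]{avm} in the form in which it is reported in the introduction of \cite{IVY}.) The evidence comes from systems with a Lax pair, where generalized Jacobians of singular spectral curves supply the groups. Inoue, Vanhaecke and Yamazaki \cite{IVY} treated the zero-fiber of the genus $g$ Mumford system, whose spectral curve is $y^2=x^{2g+1}$. Using a theorem of Beauville \cite{Beauville}, they proved that this fiber has $g+1$ strata, each the complement of a hypersurface in an additive group, that the flows come from the action of the generalized Jacobian on its compactification, and that the solutions are rational. Fittouhi \cite{Fit1,Fit2} stratified the remaining fibers of the Mumford system by open subsets of generalized Jacobians.

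There is also a general theory for \emph{proper} Lagrangian fibrations. Groups acting on their singular fibers were constructed by Arinkin and Fedorov \cite{AF} and by Kim \cite{Kim} under assumptions on the fibers, which were recently removed by de Cataldo, Kim and Schnell \cite{dCKS}. These groups are found inside the automorphism groups of the compact fibers. In an a.c.i.\ system the flows are incomplete, and no compactification of a special fiber to which they extend is given.

In this paper we treat all fibers of all a.c.i.\ systems. The generic fiber may even be an affine part of any commutative algebraic group. Writing $r$ for its dimension, we prove the following. (Statements (1)--(4) are Theorems \ref{thm:strata}, \ref{thm:action}, \ref{thm:leaves} and \ref{thm:rational}.)
\begin{enumerate}
\item
Every fiber has a canonical partition into smooth affine varieties, the strata, which are invariant under the flows. Each stratum is isomorphic to the complement of a divisor in a commutative algebraic group of dimension at most $r$. The flows are linear and Zariski dense on this group. In particular, every solution is a meromorphic function of all time variables.
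\item
A fiber of dimension $r$ is an open subset of a variety with an action of an $r$-dimensional commutative algebraic group. This action induces the flows, and its orbits cut out the strata.
\item
If $r$ of the integrable vector fields are independent outside a subset of codimension two of the phase space, then the strata are exactly the invariant manifolds, that is, the orbits of the flows.
\item
If the system is weight homogeneous and its zero-fiber has dimension $r$, then for this fiber the group in (2) can be taken to be $\C^r$, and all solutions on it are rational.
\end{enumerate}

Statement (1) proves the conjecture, provided that each group is understood as the Zariski closure of the flows and that their number is not required to be finite. Both provisos are necessary. We give a polynomial a.c.i.\ system with a fiber of dimension $r$ which is not a finite union of affine parts of algebraic groups in any way, and another one with non-algebraic invariant manifolds. We also show that the hypothesis of (3) and the dimension hypotheses of (2) and (4) cannot be dropped.

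The main idea is to degenerate the addition formula of the generic solution. Written in a suitable form, this formula survives every limit, and the group of a special solution can be recovered from it. That addition theorems lead to groups is a classical principle of Weierstrass and Painlev\'e (see \cite{Abe,BVO}), and the group itself is provided by a theorem of Weil \cite{Weil}. For a specialization theorem of a related kind in differential Galois theory, see \cite{CD}.

\noindent
{\it Outline of the paper.}
The strata are defined in \S 2. In \S 3 we pass from addition formulas to groups and their affine parts. We prove (1)--(3) in \S 4 and (4) in \S 5. In \S 6 we return to the Mumford system and give the counterexamples.

%%%%%%%%%%%%%%%%%%%%%%%%
\section{A.c.i.\ systems}
%%%%%%%%%%%%%%%%%%%%%%%%

Varieties are complex, reduced and separated, but may be reducible. A \emph{group} means a connected commutative algebraic group over $\C$, written additively. Divisors may be empty.

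\subsection{Algebraic integrability}

Let $M$ be a non-singular irreducible affine variety of dimension $r+s$, and put $A:=\cO(M)$. Let $F=(F_1,\dots,F_s):M\to\C^s$ be a dominant morphism, and let $\X_1,\dots,\X_n$ be commuting regular vector fields on $M$ with $\X_iF_j=0$ for all $i,j$. We write $M_c$ for the fiber $F^{-1}(c)$ with its reduced structure.

\begin{definition}\label{def:aci}
We call $(M,F,\X)$ a \emph{generalized a.c.i.\ system} if there is a non-empty Zariski open set $B\subset\C^s$ with the following property. For each $c\in B$, the fiber $M_c$ is isomorphic to a non-empty Zariski open subset of an $r$-dimensional group, in such a way that the $\X_i$ become invariant vector fields which span the Lie algebra.
\end{definition}

An a.c.i.\ system is the case in which the $\X_i$ are the Hamiltonian vector fields of the $F_i$ and the groups are Abelian varieties. We shall make no use of a Poisson structure. Until the end of \S 5, $(M,F,\X)$ is a fixed generalized a.c.i.\ system.

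\subsection{Flows and strata}

Let $t=(t_1,\dots,t_n)$, $\partial_i:=\partial/\partial t_i$ and $\Omega:=\Frac\C[[t]]$. We write $\varphi_t$ for the local joint flow of the $\X_i$. The \emph{invariant manifold} through $m\in M$ is the set of points which can be reached from $m$ by composing local flows. The solution with initial value $m$ is encoded in the homomorphism
\begin{equation}\label{eq:taylor}
 T_m:A\to\C[[t]],\qquad
 T_mf:=f(\varphi_t(m))=\sum_{\alpha}(\X^\alpha f)(m)\frac{t^\alpha}{\alpha!},
\end{equation}
which satisfies $T_m\X_i=\partial_iT_m$. Its kernel is the prime ideal of the Zariski closure $Z_m\subset M_{F(m)}$ of the local solution. Hence
\[
 E_m:=\Frac T_m(A)\subset\Omega
\]
is isomorphic to the function field of $Z_m$.

\begin{definition}
The \emph{stratum} of $m$ is $S_m:=\{p\in M\mid Z_p=Z_m\}$.
\end{definition}

The strata partition each fiber. By the identity theorem $Z_{\varphi_t(m)}=Z_m$ for small $t$, so $S_m$ contains the invariant manifold through each of its points. The next lemma says that regularity of a map propagates along the flows.

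\begin{lemma}\label{lem:propagate}
Let $V$ and $W$ be varieties, each with $n$ commuting vector fields, whose local flows we denote by $\varphi_t$. Let $\chi:V\dashrightarrow W$ be a rational map which intertwines the vector fields, and let $p\in V$, $q\in W$. Suppose that there are arbitrarily small $t$ such that $\chi$ is regular at $\varphi_t(p)$, with value $\varphi_t(q)$. Then $\chi$ is regular at $p$, and $\chi(p)=q$.
\end{lemma}

\begin{proof}
Take a ball $\mathbb B$ around $0\in\C^n$ such that the flows near $p$ and $q$ exist for times in $3\mathbb B$, and take $t\in\mathbb B$ as in the statement. The map $\chi':=\varphi_{-t}\circ\chi\circ\varphi_t$ is holomorphic near $p$ and sends $p$ to $q$. Let $y$ be a point near $p$ at which $\chi$ is regular. The maps $\tau\mapsto\chi(\varphi_\tau(y))$ and $\tau\mapsto\varphi_\tau(\chi'(y))$ are defined on the complement of a proper analytic subset of $\mathbb B$, which is connected. They solve the same differential equations and agree at $\tau=t$, so they agree at $\tau=0$. Thus $\chi'$ extends $\chi$ holomorphically. A rational function which is holomorphic at $p$ is regular there, because $\cO_{V,p}\to\cO^{\rm an}_{V,p}$ is faithfully flat.
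\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Addition formulas and algebraic groups}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Construction of the group}

A \emph{framed group} is a group $G$ with invariant vector fields $\xi_1,\dots,\xi_n$ such that the homomorphism
\[
 \eps:\C^n\to G,\qquad \eps(t):=\exp\Big(\sum_i t_i\xi_i\Big),
\]
has Zariski dense image. Pull-back is then an embedding $\eps^*:\C(G)\to\Omega$. We denote its image by $E(G)$.

Let $t'$ be a second set of $n$ variables. The algebraic tensor product $\C[[t]]\otimes_\C\C[[t']]$ embeds in $\C[[t,t']]$ as the ring of \emph{finite} sums $\sum a_j(t)b_j(t')$.

\begin{definition}
An \emph{addition formula} for $f\in\C[[t]]$ is an identity
\begin{equation}\label{eq:add}
 Q(t,t')f(t+t')=P(t,t'),\qquad P,Q\in\C[[t]]\otimes_\C\C[[t']],\quad Q\neq0.
\end{equation}
\end{definition}

The series which occur in $P$ and $Q$ are not required to be related to $f$. This freedom will allow us to pass to limits. The following variant of the theorem of Weierstrass shows that nothing is lost by it.

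\begin{proposition}\label{prop:group}
Let $\cA\subset\C[[t]]$ be a subalgebra, stable under the $\partial_i$, whose field of fractions $E$ is finitely generated over $\C$. If every element of $\cA$ has an addition formula, then $E=E(G)$ for a framed group $G$.
\end{proposition}

\begin{proof}
We write $E_t$, $E_{t'}$, $E_{t+t'}$, $\Omega_{t'}$ for the copies of $E$ and $\Omega$ in $\Frac\C[[t,t']]$ obtained by substituting the indicated argument. Juxtaposition denotes the compositum, so that $E_tE_{t'}\cong\Frac(E\otimes_\C E)$.

We first show that $E_{t+t'}\subset E_tE_{t'}$. Let $f\in\cA$, and in \eqref{eq:add} write $Q=\sum a_j(t)b_j(t')$ and $P=\sum c_j(t)d_j(t')$, with the $b_j$ linearly independent over $\C$ and $a_1\neq0$. Choose an $E$-linear map $\lambda:\Omega\to E$ with $\lambda(a_1)=1$. As a series in $t'$, $f(t+t')$ has coefficients $\partial^\alpha f/\alpha!\in E$. Applying $\lambda$ to each coefficient of \eqref{eq:add}, we therefore get
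\[
 \Big(\sum_j\lambda(a_j)(t)\,b_j(t')\Big)f(t+t')=\sum_j\lambda(c_j)(t)\,d_j(t').
\]
After clearing denominators, this is an addition formula in which all the series in $t$ belong to $\cA$. Repeating the argument with $t$ and $t'$ exchanged, we arrange that the series in $t'$ belong to $\cA$ as well. Hence $f(t+t')\in E_tE_{t'}$.

Next we show that $N:=E_{t+t'}E_{t'}$ equals $E_tE_{t'}$. The substitution $(t,t')\mapsto(t+t',-t')$ in the inclusion just proved gives $E_t\subset E_{t+t'}\Omega_{t'}$. Thus $E_tE_{t'}\subset N\Omega_{t'}$. Since $E_tE_{t'}$ and $\Omega_{t'}$ are linearly disjoint over $E_{t'}$, and $E_{t'}\subset N\subset E_tE_{t'}$, we have $E_tE_{t'}\cap N\Omega_{t'}=N$. The claim follows.

Let $V$ be a variety with function field $E$. The embedding $f\mapsto f(t+t')$ defines a dominant rational map $\mu:V\times V\dashrightarrow V$, which is commutative and associative. We have just seen that $(a,b)\mapsto(\mu(a,b),b)$ is birational. By Weil's theorem (\cite{Weil}, \cite[Ch.\ 5]{BLR}), a variety with such a law is birational to a group $G$, with $\mu$ corresponding to addition. Let $\iota:\C(G)\to E$ be the resulting isomorphism.

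The derivation $\partial_i$ of $E$ defines a rational vector field $\xi_i$ on $G$. It is translation invariant, because $(\partial_if)(t+t')=\partial_i(f(t+t'))$. If $H$ is the Zariski closure of $\eps(\C^n)$, then the rational functions on $G/H$ give elements of $\Omega$ which are killed by all $\partial_i$, hence are constant. So $H=G$, and $G$ is framed.

It remains to see that $\iota=\eps^*$. Both $\iota\otimes\iota$ and $\iota\otimes\eps^*$ extend to embeddings of $\C(G\times G)$ in $\Frac(\Omega[[t']])$. For $h\in\iota^{-1}(\cA)$, they agree on the function $(a,b)\mapsto h(a)$, and by Taylor's formula both send $(a,b)\mapsto h(a+b)$ to $\sum_\alpha\iota(\xi^\alpha h)\,t'^\alpha/\alpha!$. These functions generate $\C(G\times G)$. So the two embeddings coincide, and $\iota=\eps^*$.
\end{proof}

\begin{lemma}\label{lem:quotient}
If $G,G'$ are framed groups with $E(G')\subset E(G)$, then there is a surjective homomorphism $G\to G'$ which respects the framings.
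\end{lemma}

\begin{proof}
The inclusion defines a dominant rational map $G\dashrightarrow G'$ which intertwines the vector fields. It is compatible with the group laws, since both are given by $f\mapsto f(t+t')$. A rational map with this property extends, by translation, to a homomorphism.
\end{proof}

\subsection{Affine parts}

We now turn birational information into a description of the stratum.

\begin{proposition}\label{prop:stratum}
Let $m\in M$, and suppose that $E_m=E(G)$ for a framed group $G$. Then $S_m$ is an affine Zariski open subset of $Z_m$. There are a divisor $D\subset G$ with $0\notin D$ and an isomorphism $\psi:G\setminus D\to S_m$ which sends $0$ to $m$ and $\xi_i$ to $\X_i$.
\end{proposition}

For the affineness we need a lemma. Its proof uses the standard structure theory of commutative groups \cite{Rosenlicht}, \cite[Ch.\ III, VII]{Serre}, and of line bundles on Abelian varieties \cite[\S\S 6, 8, 16]{MumfordAV}.

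\begin{lemma}\label{lem:affine}
Let $D$ be an effective divisor on a group $G$. If $U:=G\setminus D$ is quasi-affine, then it is affine.
\end{lemma}

\begin{proof}
We may assume that $0\in U$. By Chevalley's theorem there is a quotient $p:G\to J$, where $J$ is an Abelian variety and $\ker p$ is a product of copies of $\C$ and $\C^*$. The map $p$ is affine and Zariski locally trivial, so $p^*:\Pic J\to\Pic G$ is onto. The sheaf $p_*\cO_G$ is an increasing union of vector bundles, each an iterated extension of line bundles in $\Pic^0J$. Write $D$ as the divisor of a section $\theta$ of $p^*\cL$, with $\cL\in\Pic J$.

We claim that $\cL$ is ample. Since $H^0(J,\cL\otimes p_*\cO_G)\ne0$, some twist of $\cL$ by an element of $\Pic^0J$ is effective. It therefore suffices to show that only finitely many translations of $J$ preserve $\cL$. Let $J'$ be the identity component of the group of these translations. Then $\cL|_{J'}\in\Pic^0J'$, so the complement of the zero section in $\cL^{-1}|_{J'}$ is a group, an extension of $J'$ by $\C^*$. Let $G'$ be its fiber product with $p^{-1}(J')$ over $J'$. The section $\theta$ defines $\theta'\in\cO(G')$ with $\theta'(0)\neq0$. The set $U':=\{\theta'\neq0\}$ is a $\C^*$-bundle over $U\cap p^{-1}(J')$, hence quasi-affine. As $\cO(U')=\cO(G')[1/\theta']$, the ring $\cO(G')$ separates the points of $U'$. By Rosenlicht's decomposition, $G'$ has a closed subgroup which maps onto $J'$ and carries only constant regular functions. This subgroup lies in $U'$, so it is trivial. Thus $J'=0$, which proves the claim.

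Take $l>0$ and sections $\sigma_0,\dots,\sigma_d$ which generate $\cL^l$. Tensor their Koszul complex with $\cL^{l(d+2)}\otimes p_*\cO_G$. We obtain an exact sequence whose terms are sums of sheaves $\cL^j\otimes p_*\cO_G$ with $j>0$. These have no higher cohomology, because ample line bundles on $J$ have none. The sequence of global sections is therefore exact, and
\[
 \theta^{l(d+2)}=\sum_i\sigma_i\rho_i\qquad\text{for some }\rho_i\in H^0(G,p^*\cL^{l(d+1)}).
\]
So the functions $f_i:=\sigma_i/\theta^l$ generate the unit ideal of $\cO(U)$. Each set $\{f_i\ne0\}$ is affine, being the complement of a divisor in the smooth affine variety $p^{-1}(\{\sigma_i\neq0\})$. It follows that $U$ is affine \cite[Ex.\ II.2.17]{Hartshorne}.
\end{proof}

\noindent
{\it Proof of Proposition \ref{prop:stratum}.}
The equality $E_m=E(G)$ defines a birational map $\psi:G\dashrightarrow Z_m$ which intertwines $\xi_i$ and $\X_i$. Since $G$ is smooth and $Z_m$ is affine, the domain of $\psi$ is the complement of a divisor $D$. We have $\psi(\eps(t))=\varphi_t(m)$ for all small $t$ outside a proper analytic subset. By Lemma \ref{lem:propagate}, $0\notin D$ and $\psi(0)=m$. For any $g\notin D$, the solution through $\psi(g)$ is $\psi(g+\eps(t))$. It is Zariski dense in $Z_m$, so $\psi(g)\in S_m$.

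Conversely, let $p\in S_m$. Let $Z'\subset Z_m$ be a dense open set on which $\psi^{-1}$ is an open immersion. Since $Z_p=Z_m$, we have $\varphi_t(p)\in Z'$ for all $t$ in a small ball, outside a proper analytic subset. On this connected set $\psi^{-1}(\varphi_t(p))-\eps(t)$ has zero derivative, so it is a constant $g\in G$. We apply Lemma \ref{lem:propagate} to both $\psi^{-1}$ and $\psi$, and find that they are mutually inverse isomorphisms between Zariski neighborhoods of $p$ and $g$. Hence $S_m$ is open in $Z_m$, and $\psi:G\setminus D\to S_m$ is an isomorphism. In particular $G\setminus D$ is quasi-affine, and Lemma \ref{lem:affine} completes the proof.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Singular fibers of a.c.i.\ systems}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Degeneration along an arc}\label{sec:arc}

For $e\geqslant1$ let $R_e:=\C[[\pi^{1/e}]]$ and $K_e:=\Frac R_e$. The field $K:=\bigcup_eK_e$ of Puiseux series is algebraically closed. We fix a countable field $k\subset\C$ over which $M$, $F$, $B$ and the $\X_i$ are defined, and write $A=A_k\otimes_k\C$.

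\begin{definition}
A \emph{generic arc} is an element $\beta\in\C[[\pi]]^s$ whose components are algebraically independent over $k$. A \emph{lift} of $\beta$ is a $\C$-algebra homomorphism $\gamma:A\to R_e$, for some $e$, with $\gamma(F_j)=\beta_j$ for all $j$. Its \emph{center} is the point of $M_{\beta(0)}$ obtained by setting $\pi=0$.
\end{definition}

\begin{lemma}\label{lem:lifts}
\begin{enumerate}
\item Every $m\in M$ is the center of a lift of some generic arc.
\item For every $c\in\C^s$ there is a generic arc $\beta\in\C[\pi]^s$ with $\beta(0)=c$. If $\dim M_c=r$, then for any such $\beta$, every point of $M_c$ is the center of a lift of $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $z_1,\dots,z_{r+s}\in A_k$ which are local coordinates at $m$, and take $a_1,\dots,a_{r+s}\in\C$ algebraically independent over $k(z(m))$. Define $\gamma$, with center $m$, by $\gamma(z_j)=z_j(m)+a_j\pi$. It is injective on $k[z]$, hence on the domain $A_k$, which is algebraic over $k[z]$. Since $F$ is dominant, $\gamma(F)$ is a generic arc.

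(2) One can take $\beta=c+a\pi$, with $a_1,\dots,a_s$ algebraically independent over $k(c)$. For any polynomial $\beta$, every component of $\{(y,\pi)\in M\times\C\mid F(y)=\beta(\pi)\}$ has dimension at least $r+1$. If $\dim M_c=r$, no component lies in $\{\pi=0\}$. Hence, for $m\in M_c$, this variety contains an irreducible curve through $(m,0)$ on which $\pi$ is not constant. A Puiseux parametrization of this curve is the required lift.
\end{proof}

The next proposition is the central step of the paper.

\begin{proposition}\label{prop:limit}
Let $\beta$ be a generic arc which has a lift. There is an $r$-dimensional framed group $G_\beta$ with the following property. If $m$ is the center of any lift of $\beta$, then $E_m=E(G_m)$ for a framed group $G_m$, which is a quotient of $G_\beta$.
\end{proposition}

\begin{proof}
For a lift $\gamma$ we put, as in \eqref{eq:taylor},
\[
 T_\gamma f:=\sum_\alpha\gamma(\X^\alpha f)\frac{t^\alpha}{\alpha!}\qquad(f\in A).
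\]
Let $A_\gamma\subset K[[t]]$ be the $K$-span of $T_\gamma(A)$, and let $L:=\Frac A_\gamma$.

\emph{Step 1: the generic fiber.} We claim the following.
\begin{enumerate}
\item[(a)] The field $L$ does not depend on the lift $\gamma$.
\item[(b)] It has transcendence degree $r$ over $K$, and the matrix $(\partial_iT_\gamma f)$, with $1\leqslant i\leqslant n$ and $f\in A$, has rank $r$.
\item[(c)] Each $f\in A_\gamma$ satisfies $Q(t,t')f(t+t')=P(t,t')$ for some $P,Q\in A_\gamma\otimes_KA_\gamma$ with $Q\neq0$.
\end{enumerate}
The fields $K$ and $\C$ are algebraically closed and have the same transcendence degree over $k$. We fix a $k$-isomorphism $\sigma:K\to\C$. The point $b:=\sigma(\beta)$ has algebraically independent coordinates over $k$, so it lies in $B$. The homomorphism $\sigma\circ\gamma|_{A_k}$ defines a point $y\in M_b$. Applied to coefficients, $\sigma$ maps $A_\gamma$ isomorphically onto $T_y(A)$. By Definition \ref{def:aci}, $M_b$ is open in an $r$-dimensional framed group $G$, and $T_yf=f(y+\eps(t))$. So $E_y=E(G)$, whatever $y\in M_b$ is, which gives (a). Claim (b) holds since the $\xi_i$ span the Lie algebra of $G$. Claim (c) holds since the addition of $G$ is a rational map $M_b\times M_b\dashrightarrow M_b$.

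\emph{Step 2: reduction.} Let $\cR:=\bigcup_eR_e[[t]]$. The order in $\pi$ is a valuation $v$ on $\Frac\cR$, with values in $\Q$ and residue field $\Omega$. We denote reduction by a bar. We have $A_\gamma\subset\cR[1/\pi]$, so $v$ restricts to $L$. Let $E_\beta\subset\Omega$ be the residue field of this restriction; by (a) it depends only on $\beta$. Put
\begin{equation}\label{eq:reduction}
 \cA:=\{\bar f\mid f\in A_\gamma\cap\cR\}\subset\C[[t]].
\end{equation}
This algebra is stable under the $\partial_i$. It contains $T_m(A)$, where $m$ is the center of $\gamma$. Moreover $E_\beta=\Frac\cA$, since every non-zero element of $A_\gamma$ has a $K$-multiple of valuation $0$.

We show that every element of $\cA$ has an addition formula. Let $f\in A_\gamma\cap\cR$, and take $P,Q$ as in (c). For a suitable $e$, the series $f$ and the finitely many series occurring in $P$ and $Q$ span a $K_e$-subspace $W$ of $R_e[[t]][1/\pi]$. An element of $W$ is determined by finitely many of its coefficients, so $W\cap R_e[[t]]$ is a free $R_e$-module of finite rank. Let $w_1,\dots,w_d$ be a basis. The $\bar w_j$ are linearly independent over $\C$, since this module is saturated in $R_e[[t]]$. Write
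\[
 Q=\sum q_{ij}\,w_i(t)w_j(t'),\qquad P=\sum p_{ij}\,w_i(t)w_j(t')\qquad(p_{ij},q_{ij}\in K_e),
\]
and scale both so that $\min v(q_{ij})=0$. The products $\bar w_i(t)\bar w_j(t')$ are linearly independent. Hence $\bar Q\neq0$, and since $P=Q\,f(t+t')$ lies in $R_e[[t,t']]$, all $p_{ij}$ lie in $R_e$. Thus $\bar Q\,\bar f(t+t')=\bar P$ is an addition formula for $\bar f$.

\emph{Step 3: the dimension.} We show that $E_\beta$ is finitely generated of transcendence degree $r$. The argument is modeled on N\'eron's smoothening process \cite[Ch.\ 3]{BLR}. Fix $e$ such that $\gamma$ takes values in $R_e$, and put
\[
 L_e:=\Frac(K_e\cdot T_\gamma(A)),\qquad \cB:=K_e\cdot T_\gamma(A)\cap R_e[[t]].
\]
Every element of $L$ has the form $\sum_{j=0}^{d-1}a_j\pi^{j/(ed)}$ with $d\geqslant 1$ and $a_j\in L_e$, and the non-zero terms have distinct valuations. So $E_\beta$ is also the residue field of $L_e$.

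By (b) there are $f_1,\dots,f_r\in\cB$ and indices $i_1,\dots,i_r$ with $\delta:=\det(\partial_{i_a}f_j)\ne0$. We choose them so that $v(\delta)\in\frac1e\Z_{\geqslant0}$ is minimal. Suppose that $\bar f_1,\dots,\bar f_r$ satisfy a non-zero polynomial $\Phi\in\C[y_1,\dots,y_r]$, which we take of least degree. Then $(\partial\Phi/\partial y_j)(\bar f)\neq0$ for some $j$. Replace $f_j$ by $\pi^{-1/e}\Phi(f_1,\dots,f_r)\in\cB$. This multiplies $\delta$ by $\pi^{-1/e}(\partial\Phi/\partial y_j)(f)$, and so lowers $v(\delta)$ by $1/e$, a contradiction.

Hence the $\bar f_j$ are algebraically independent over $\C$. It follows that the $f_j$ are algebraically independent over $K_e$, and that $K_e(f_1,\dots,f_r)$ has residue field $\C(\bar f_1,\dots,\bar f_r)$. The field $L_e$ is finitely generated over $K_e$, so by (b) it is finite over $K_e(f_1,\dots,f_r)$. Therefore $E_\beta$ is finite over $\C(\bar f_1,\dots,\bar f_r)$.

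Proposition \ref{prop:group} now applies to $\cA$ and to its subalgebra $T_m(A)$. It gives $E_\beta=E(G_\beta)$ and $E_m=E(G_m)$. By Lemma \ref{lem:quotient}, $G_m$ is a quotient of $G_\beta$.
\end{proof}

\subsection{The stratification}

\begin{theorem}\label{thm:strata}
Let $(M,F,\X)$ be a generalized a.c.i.\ system, and let $m$ be any point of $M$. The stratum $S_m$ is a smooth affine locally closed subvariety of $M_{F(m)}$. There are a framed group $G_m$ of dimension at most $r$, a divisor $D_m\subset G_m$ and an isomorphism
\[
 \psi_m:G_m\setminus D_m\cong S_m,\qquad\psi_m(0)=m,
\]
which transforms $\xi_i$ into $\X_i$ for $i=1,\dots,n$. The solution with initial value $m$ is $t\mapsto\psi_m(\exp(\sum t_i\xi_i))$, and it is meromorphic on all of $\C^n$.
\end{theorem}

\begin{proof}
Combine Lemma \ref{lem:lifts} (1) with Propositions \ref{prop:limit} and \ref{prop:stratum}.
\end{proof}

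\subsection{The group of a fiber}

In the next theorem, $G$ and $\hat M_c$ take over the roles which the generalized Jacobian and its compactification play in \cite{IVY}.

\begin{theorem}\label{thm:action}
Suppose that $\dim M_c=r$. There are an $r$-dimensional framed group $G$, a variety $\hat M_c$ with a regular action of $G$, and an open immersion $M_c\subset\hat M_c$ with $\hat M_c=G\cdot M_c$, such that each $\X_i$ is the vector field induced by $\xi_i$. For all $m\in M_c$ we have
\[
 S_m=M_c\cap G\cdot m.
\]
One can take $G=G_\beta$ for any generic arc $\beta\in\C[\pi]^s$ with $\beta(0)=c$.
\end{theorem}

We use Weil's regularization theorem in the following form \cite[Theorem 3]{Kraft}. Let $a:G\times Y\dashrightarrow Y$ be a rational action of a group on a possibly reducible variety. Suppose that, for every $y\in Y$, the map $(g,y')\mapsto(g,a(g,y'))$ is an open immersion near some point of $G\times\{y\}$. Then $Y$ has an equivariant open immersion into a variety with a regular $G$-action.

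\begin{proof}
Put $Y:=M_c$ and $G:=G_\beta$. By Lemma \ref{lem:lifts} (2) and Proposition \ref{prop:limit}, we have $E_m\subset E(G)$ for all $m\in Y$. Let $U$ be an affine neighborhood of $0\in G$. We regard $\cC:=\cO(U)\otimes\cO(Y)$ as a subring of $\cO(Y)[[t]]$ by means of $\eps^*$. For $f\in\cO(Y)$ we put $Tf:=\sum(\X^\alpha f)\,t^\alpha/\alpha!\in\cO(Y)[[t]]$.

\emph{Step 1: the flow is rational on $G\times Y$.} Fix $f$ and an irreducible component $Y_j$ of $Y$. Write $\cO(U)$ as an increasing union of finite-dimensional spaces $V_d$. The condition $q\cdot T_mf=p$ on $(p,q)\in V_d^2$ is a system of linear equations, whose coefficients are regular functions of $m\in Y_j$. The set of $m$ for which it has a non-zero solution is Zariski closed, and these sets cover $Y_j$ as $d$ varies. Since $\C$ is uncountable, one of them is all of $Y_j$. The system then has a non-zero solution over $\cO(Y_j)$. Thus there are $P_j,Q_j\in\cC$ such that $Q_jTf=P_j$ on $Y_j$ and $Q_j$ does not vanish identically on $U\times Y_j$.

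Take $h_j\in\cO(Y)$ which vanishes on the other components but not on $Y_j$, and put $Q:=\sum h_jQ_j$ and $P:=\sum h_jP_j$. Then $Q\,Tf=P$, and $Q$ is a non-zero-divisor both in $\cC$ and in $\cO(Y)[[t]]$. The assignment $f\mapsto P/Q$ defines a rational map $a:G\times Y\dashrightarrow Y$, which intertwines $(\xi_i,0)$ and $\X_i$.

\emph{Step 2: $a$ is regular along $\{0\}\times Y$.} Let $m\in Y$, with maximal ideal $\fm\subset\cO(Y)$. Consider the local homomorphism of Noetherian local rings
\[
 \cC_{\fm\cC}\longrightarrow\cO(Y)[[t]]_{\fm[[t]]}.
\]
Both rings are flat over $\cO_{Y,m}$, and modulo $\fm$ the map is the field extension $\C(G)\to\Omega$. By the fiberwise criterion of flatness \cite[Tag 00MP]{Stacks} it is flat, hence faithfully flat. As $Q$ divides $P$ in the second ring, it does so in the first. Applying this to generators $f$ of $\cO(Y)$, we see that $a$ is regular at the generic point of $G\times\{m\}$. Reducing modulo $\fm$, we see that $a(\eps(t),m)=\varphi_t(m)$ for all small $t$ outside a proper analytic subset. By Lemma \ref{lem:propagate}, $a$ is regular at $(0,m)$ and $a(0,m)=m$.

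\emph{Step 3: regularization.} The maps $a(g,a(g',y))$ and $a(g+g',y)$ are regular near $\{(0,0)\}\times Y$. For each $y$ they agree at $(g,g')=(\eps(t),\eps(t'))$ for small $t,t'$, so they are equal by density. Hence $(g,y)\mapsto(g,a(g,y))$ is an open immersion near $\{0\}\times Y$, with inverse $(g,y)\mapsto(g,a(-g,y))$. It follows that $a(g,\cdot)$ is defined and birational for $g$ in a dense open subset of $G$. The same then holds for all $g$, since every $g$ is a sum of two elements of this subset. So $a$ is a rational action which satisfies the hypothesis of the regularization theorem. We let $\hat M_c$ be the union of the translates of $Y$ in the resulting $G$-variety.

Finally, the closure of $G\cdot m$ in $\hat M_c$ equals the closure of $Z_m$, because $\eps$ has dense image. Distinct orbits have distinct closures, so $S_m=Y\cap G\cdot m$.
\end{proof}

\subsection{The invariant manifolds}

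The $\xi_i$ need not span the Lie algebra of $G_m$, so a stratum may be larger than an invariant manifold. A condition in codimension one rules this out at every point.

\begin{theorem}\label{thm:leaves}
Suppose that $r$ of the vector fields $\X_i$ are linearly independent outside a closed subset of codimension at least two in $M$. Then, for every $m\in M$, the invariant manifold through $m$ equals $S_m$. In particular, every invariant manifold is an affine part of a group.
\end{theorem}

\begin{proof}
We use an argument from the theory of isosingular loci (cf.\ \cite{Ephraim}). A regular vector field near $m$ which kills $F$ is a combination of the $r$ given fields with rational coefficients. These coefficients are regular in codimension one, hence regular. It therefore suffices to extend each tangent vector $\nu$ to $S_m$ at $m$ to a local vector field which kills $F$. For then the $\xi_i$ span the Lie algebra of $G_m$, and the connected variety $S_m$ is a single invariant manifold.

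Choose \'etale coordinates $z=(z_1,\dots,z_{r+s})$ on a Zariski neighborhood of $m$, and let $\fm$ be the maximal ideal of $\cO_{M,m}$. For $p$ in this neighborhood, let
\[
 j^l(p)\in(\C[z]/(z)^{l+1})^s
\]
be the Taylor polynomial of order $l$ of $F$ at $p$, in the coordinates $z-z(p)$. This is a regular function of $p$. Let $O$ be the orbit of $j^l(m)$ under the algebraic automorphism group of $\C[z]/(z)^{l+1}$. As $\varphi_t$ is a local biholomorphism which preserves $F$, we have $j^l(\varphi_t(m))\in O$ for small $t$. These points $\varphi_t(m)$ are Zariski dense in $S_m$, and $O$ is open in its closure. So $j^l$ maps a neighborhood of $m$ in $S_m$ into $O$.

Let $\partial_\nu$ be the constant vector field in the coordinates $z$ with value $\nu$. Differentiating $j^l$ in the direction $\nu$, we obtain
\[
 \partial_\nu F\in\sum_i\fm\,\frac{\partial F}{\partial z_i}+\fm^{l+1}\cO_{M,m}^{\,s}\qquad\text{for all }l.
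\]
By Krull's intersection theorem, $\partial_\nu F=\sum a_i\,\partial F/\partial z_i$ with $a_i\in\fm$. The vector field $\partial_\nu-\sum a_i\,\partial/\partial z_i$ kills $F$ and has value $\nu$ at $m$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rational solutions on the zero-fiber}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We call the system \emph{weight homogeneous} if there is a grading $A=\bigoplus_{d\geqslant0}A^{(d)}$ such that $F_j\in A^{(d_j)}$ and $\X_iA^{(d)}\subset A^{(d+\omega_i)}$, for positive integers $d_j$ and $\omega_i$. We give $t_i$ the weight $\omega_i$. For $0\neq h\in\C[[t]]$, we write $\ini(h)$ for the polynomial formed by the terms of $h$ of lowest weight.

\begin{theorem}\label{thm:rational}
Suppose that the system is weight homogeneous and that $\dim M_0=r$.
\begin{enumerate}
\item For $c=0$, the group in Theorem \ref{thm:action} can be taken to be the additive group $\C^r$, with the $\xi_i$ spanning its Lie algebra.
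\item Each stratum of $M_0$ is an invariant manifold. It is isomorphic to $\C^l\setminus\{\tau=0\}$ for some $l\leqslant r$ and some polynomial $\tau$, in such a way that the $\X_i$ become constant vector fields.
\item Every solution with initial value in $M_0$ is a rational function of $t_1,\dots,t_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $b\in\C^s$ with algebraically independent coordinates over $k$, and take $y\in M_b$. Then $\beta:=(b_j\pi^{d_j})_j$ is a polynomial generic arc with $\beta(0)=0$. It has the lift $\gamma$ given by $\gamma(f)=\pi^df(y)$ for $f\in A^{(d)}$. For such $f$ we have
\[
 T_\gamma f=\pi^d\,(T_yf)(\pi^{\omega}t),\qquad\text{where }\pi^\omega t:=(\pi^{\omega_1}t_1,\dots,\pi^{\omega_n}t_n).
\]
So $A_\gamma$ is spanned over $K$ by the series $h(\pi^\omega t)$ with $h\in T_y(A)$.

Any finite-dimensional subspace of $T_y(A)$ has a basis $(h_j)$ such that the $\ini(h_j)$ are linearly independent. If $\nu_j$ is the weight of $\ini(h_j)$, the series $\pi^{-\nu_j}h_j(\pi^\omega t)$ lies in $\cR$ and reduces to $\ini(h_j)$. A $K$-linear combination of these series which lies in $\cR$ therefore has coefficients of non-negative valuation, and reduces to a combination of the $\ini(h_j)$. Hence the algebra \eqref{eq:reduction} is
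\begin{equation}\label{eq:initial}
 \cA=\text{the span of }\{\ini(h)\mid 0\neq h\in T_y(A)\}\subset\C[t].
\end{equation}
Thus $E(G_\beta)\subset\C(t)=E(\C^n)$, where $\C^n$ is framed by the $\partial_i$. By Lemma \ref{lem:quotient}, $G_\beta$ is a quotient of the algebraic group $\C^n$, which proves (1). For $m\in M_0$ the group $G_m$ is a quotient of $G_\beta$, and every divisor in $\C^l$ is principal. So (2) and (3) follow from Theorem \ref{thm:strata}.
\end{proof}

\begin{remark}
By \eqref{eq:initial}, all solutions on $M_0$ lie in a field which can be read off from a single generic solution. It is generated by the leading terms of the Taylor series of the regular functions along that solution.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Relation to the Mumford system, and counterexamples}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

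\subsection{The Mumford system}

The phase space of the genus $g$ Mumford system \cite{MumfordTata} consists of triples of polynomials $(u,v,w)$ in $x$, with $u$ and $w$ monic of degrees $g$ and $g+1$, and $\deg v<g$. The momentum map is $(u,v,w)\mapsto uw+v^2$. We have $r=n=g$, and all fibers have dimension $g$. The vector fields $\X_1,\dots,\X_g$ are independent unless $u,v,w$ have a common root \cite{Fit1,Fit2}, which is a condition of codimension two. The system is weight homogeneous: the coefficients $u_{g-i}$ and $w_{g+1-i}$ have weight $2i$, the coefficient $v_{g-i}$ has weight $2i+1$, and $\omega_i=2i-1$.

All four theorems therefore apply. On the zero-fiber they give back the additive strata, the action of $\C^g$ and the rationality of the solutions found in \cite{IVY}. The number of strata and the explicit formula for $\tau$ in \cite{IVY} depend on the spectral curve, and do not follow from our arguments.

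\subsection{Counterexamples}

In the first two examples we put $H_i:=y_i^2-x_i^3$ and $\eta_i:=2y_i\partial_{x_i}+3x_i^2\partial_{y_i}$ for $i=1,2$. For $h\neq0$, the field $\eta_i$ is translation invariant on the affine elliptic curve $H_i=h$. Its period lattice is $h^{-1/6}\Lambda$, where $\Lambda$ is a fixed hexagonal lattice.

\begin{example}[Infinitely many groups]\label{ex:infinite}
On $\C^5$, with coordinates $(x,z,y_1,y_2,a)$, consider the Poisson structure
\[
 (a\partial_x-\partial_z)\wedge\partial_{y_1}+\partial_z\wedge\partial_{y_2}.
\]
Put $x_1:=x$, $x_2:=x+az$ and $F:=(H_1,H_2,a)$. The function $a$ is a Casimir. For $a\ne0$ the functions $x_i,y_i,a$ are coordinates, with $\{x_i,y_j\}=a\delta_{ij}$, and the Hamiltonian vector field of $H_i$ is $a\eta_i$. So the system is a.c.i.\ with $r=2$, and all its fibers have dimension $2$. The fiber over $(h_1,h_2,0)$ is $\Gamma\times\C$, where $\Gamma$ is the curve
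\[
 y_1^2=x^3+h_1,\qquad y_2^2=x^3+h_2.
\]
If $h_1h_2(h_1-h_2)\neq0$, then $\Gamma$ is finite over the genus two curve $y^2=(x^3+h_1)(x^3+h_2)$. A rational map from a connected algebraic group to this curve is constant, because the induced map to its Jacobian is a translate of a homomorphism. Hence every affine part of a group in this fiber lies in one of the lines $\{p\}\times\C$. The fiber is not a finite, or even countable, union of such affine parts.
\end{example}

\begin{example}[A fiber of excess dimension]\label{ex:excess}
On $\C^4$ with $\{x_i,y_j\}=\delta_{ij}$, take $F_1:=H_1-2H_2$ and $F_2:=F_1H_2$. Then
\[
 \X_1=\eta_1-2\eta_2,\qquad \X_2=H_2\X_1+F_1\eta_2.
\]
This is a weight homogeneous a.c.i.\ system with $r=2$; the weights of $x_i$ and $y_i$ are $2$ and $3$. Its zero-fiber $\{H_1=2H_2\}$ has dimension $3$. For $h\neq0$ it contains the product of affine elliptic curves $S(h):=\{H_1=2h,\ H_2=h\}$, on which $\X_2=h\X_1$.

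The period lattices of $\X_1$ on the two factors are $(2h)^{-1/6}\Lambda$ and $\frac12h^{-1/6}\Lambda$. They meet only in $0$, since $2^{5/6}\notin\Q(\sqrt{-3})$. So $\X_1$ is not tangent to an elliptic curve in the product, and its orbits are Zariski dense. Thus $S(h)$ is a stratum whose invariant manifolds are non-algebraic curves, and whose solutions are not rational. Moreover, these strata give uncountably many non-isomorphic framed Abelian surfaces, whereas a group has only countably many quotients which are Abelian varieties. So no group acts as in Theorem \ref{thm:action}. The conclusions of Theorems \ref{thm:action}, \ref{thm:leaves} and \ref{thm:rational} all fail for this fiber.
\end{example}

\begin{example}[Dependence along a divisor]
Non-algebraic invariant manifolds also occur when $F$ is a submersion. With the notation of Example \ref{ex:excess}, take $M:=S(1)\times\C^2$, with $F:=(p_1,p_2)$ the second projection, and the Poisson structure $\X_1\wedge\partial_{p_1}+p_2\,\eta_2\wedge\partial_{p_2}$. The Hamiltonian vector fields $\X_1$ and $p_2\eta_2$ are independent exactly off the divisor $p_2=0$. On this divisor no invariant manifold is algebraic.
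\end{example}

\begin{remark}
Theorem \ref{thm:action} concerns one reduced fiber at a time. We do not claim that $\hat M_c$ is complete, or that $G_\beta$ is independent of $\beta$. For projective Lagrangian fibrations over a smooth base, the groups form a smooth group scheme \cite{dCKS}. We do not know whether the same holds for an a.c.i.\ system which satisfies the hypothesis of Theorem \ref{thm:leaves} and whose fibers all have dimension $r$.
\end{remark}

\end{document}
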